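\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\PP{\mathsf{P}}
\def\NP{\mathsf{NP}}
\def\NC{\mathsf{NC}}

\title[Circular exchanges of four intervals]{Circular exchanges of four intervals and Boolean circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We show that deciding whether a symmetric discrete exchange of $\ell$ intervals is circular is $\PP$-complete for each $\ell\geq 4$, whereas one gcd suffices for $\ell\leq 3$. We obtain this by simulating an arbitrary Boolean circuit along an arithmetic progression of compositions with four parts.
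\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A symmetric discrete interval exchange cuts $\{0,1,\ldots,n-1\}$ into $\ell$ intervals and puts them back in the opposite order. It is called circular if it has a single cycle. By a theorem of Ferenczi and Zamboni \cite{FZ}, the circular exchanges encode the perfectly clustering words, which for $\ell=2$ are the Christoffel words and their conjugates. Thus, to know which exchanges are circular is to know which letter counts occur in these words.

For two intervals, the lengths $\lambda_1,\lambda_2$ must be coprime. For three, the condition is $\gcd(\lambda_1+\lambda_2,\lambda_2+\lambda_3)=1$ (Pak and Redlich \cite{PR}; see \cite{FZ2} for a recent proof, valid for all permutations of three intervals). In their work on Sturmian determinants, Reutenauer and Shallit \cite{RS} point out that no simple criterion is known in any other case. The same question has been raised for the index of seaweed Lie algebras and for the components of bi-rainbow meanders \cite{DK,CMW,KL}.

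We determine the complexity of this question in all the remaining cases: {\em for each $\ell\geq 4$, circularity is $\PP$-complete} (Theorem \ref{main}). Every problem solvable in polynomial time may therefore be rewritten, in logarithmic space, as the question whether one exchange of four intervals is circular. In particular, unless $\PP=\NC$, no criterion can be evaluated in polylogarithmic parallel time with polynomially many processors.

The proof gives more. For each Boolean circuit, we construct an arithmetic progression of compositions with four parts whose $y$-th term is circular exactly when the circuit accepts $y$ (Theorem \ref{line}). It follows that finding a circular term in a progression is $\NP$-complete (Corollary \ref{NP}). We also treat exchanges that are not symmetric: for each irreducible permutation, either one gcd decides circularity, or the problem is $\PP$-complete (Theorem \ref{all}).

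Previous work on the question was mostly algorithmic. The cycles may be counted in polynomial time by the algorithm of Agol, Hass and Thurston \cite{AHT}; see Eppstein \cite{E} for its relation to the iteration of discrete exchanges. Reductions in the style of Euclid's algorithm are given in \cite{CMW,KL,La}, and by Haas and Susskind \cite{HS} for a four-parameter family of curves in genus two. On the negative side, Karnauhova and Liebscher \cite{KL} proved that for $\ell\geq4$ the number of cycles is not the gcd of two homogeneous polynomials in the lengths. Their theorem excludes one type of formula, and gives no lower bound on complexity. They observe that their algorithm is comparable to that of Euclid. Theorem \ref{main} shows that the problem it solves is $\PP$-hard, which is not known for the gcd \cite{GHR}.

The difficulty is that a whole computation has to fit into four integers. In Part 1, we associate with four integers a function of an integer variable $z$, called their profile, whose values are numbers of cycles. Two explicit matrices act on profiles by a change of variable. The first multiplies $z$ by the opposite of a triangular number (Proposition \ref{mult}). The second replaces $z$ by $-\lfloor 35z/2\rfloor$ (Proposition \ref{floor}); this nonlinear step is the heart of the article. In Part 2, we show that these two operations suffice to evaluate a circuit. The way a circuit is written into binary expansions adapts an idea of Karloff and Ruzzo \cite{KR}. For earlier work on the complexity of sequences of multiplications and integer divisions, see \cite{ILM}.

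\medskip

\noindent
{\bf Convention}: We write $[n]=\{0,1,\ldots,n-1\}$, and $[x,y)$ for the set of integers $i$ with $x\leq i<y$. Products of maps act from right to left. Vectors are columns, although printed as rows, and a vector is {\em positive} if all its entries are at least $1$. Integers given to an algorithm are written in binary, and $\PP$-completeness refers to many-one reductions computable in logarithmic space.

\part{Exchanges of four intervals}

\section{Symmetric discrete interval exchanges}\label{exchanges}

Let $\lambda=(\lambda_1,\ldots,\lambda_\ell)\in\N^\ell$ be a composition of $n\geq 1$, in which zero parts are allowed. Cut $[n]$ into consecutive intervals of lengths $\lambda_1,\ldots,\lambda_\ell$. The {\em symmetric discrete interval exchange} $\sigma_\lambda$ is the permutation of $[n]$ that translates the $i$-th interval by
$$\sum_{j>i}\lambda_j-\sum_{j<i}\lambda_j .$$
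We say that $\lambda$ is {\em circular} if $\sigma_\lambda$ has only one cycle.

\begin{theorem}\label{main}
Fix $\ell\geq 4$. The problem of deciding whether a composition with $\ell$ parts is circular is $\PP$-complete, even if all the parts are required to be positive.
\end{theorem}

We deduce it from the next result. A circuit with $r$ inputs is said to {\em accept} an integer $y\in[2^r]$ if it accepts the $r$ binary digits of $y$.

\begin{theorem}\label{line}
From a Boolean circuit $\Gamma$ with $r$ inputs, one can compute in logarithmic space two vectors $\lambda,\mu\in\N^4$, with $\lambda$ positive, such that for each $y\in[2^r]$ the exchange $\sigma_{\lambda+y\mu}$ has one cycle if $\Gamma$ accepts $y$, and three cycles otherwise.
\end{theorem}

Both theorems are proved in Section \ref{proofs}.

\section{Nested rotations}\label{nested}

Let $\rho_p$ denote the cycle $(0,1,\ldots,p-1)$, viewed as a permutation of any set containing $[p]$. For $v=(a,b,c,d)\in\Z^4$ with $b,d\geq1$, let $Z(v)$ be the number of cycles of the permutation
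$$\rho_{b+d}^{-c}\,\rho_b^{-a}$$
of $[b+d]$. We write
$$(a,b,c,d)\sim(a',b,c',d)$$
if $a\equiv a' \pmod b$ and $c\equiv c' \pmod{b+d}$. Equivalent vectors define the same permutation. Moreover
\begin{equation}\label{negation}
Z(-a,b,-c,d)=Z(a,b,c,d),
\end{equation}
because the inverse of $\rho_{b+d}^{-c}\rho_b^{-a}$ is conjugate to $\rho_{b+d}^{c}\rho_b^{a}$.

We use two elementary facts. First, if a set $Y$ meets every cycle of a permutation, then the first return map to $Y$ has as many cycles as the permutation. Second, suppose that a permutation acts as $x\mapsto x+p$ on $[g,g+l)$, and let $u\in[p]$. Then the first point of the orbit of $g+u$ that lies outside $[g,g+l)$, possibly $g+u$ itself, is
\begin{equation}\label{exit}
g+l+\rho_p^{-l}(u).
\end{equation}

\begin{lemma}\label{dual}
If $(a,b,c,d)$ is positive, then $Z(a,b,c,d)=Z(d,c,b,a)$.
\end{lemma}

\begin{proof}
Let $v=(a,b,c,d)$ and $n=a+b+c+d$. Define a permutation $\tau_v$ of $[n]$ by
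$$
\tau_v(x)=\begin{cases}
x+b, & \text{if } x\in[0,a);\\
x+b+d, & \text{if } x\in[a,a+c);\\
x-a-c, & \text{if } x\in[a+c,a+b+c);\\
x-c, & \text{if } x\in[a+b+c,n).
\end{cases}
$$
The points outside $Y=[a+c,n)$ move to the right, so $Y$ meets every cycle. We follow the orbit of $a+c+u$, where $u\in[b+d]$.

If $u<b$, the next point is $u$, and by \eqref{exit} the orbit leaves $[0,a)$ at $a+\rho_b^{-a}(u)$. If $u\geq b$, the next point is $a+u$, which again equals $a+\rho_b^{-a}(u)$. In both cases, by \eqref{exit} applied to $[a,a+c)$, the orbit returns to $Y$ at
$$a+c+\rho_{b+d}^{-c}\rho_b^{-a}(u).$$
Hence $\tau_v$ has $Z(v)$ cycles.

Now conjugate $\tau_v$ by $x\mapsto n-1-x$. We obtain four intervals of lengths $d,b,c,a$, translated respectively by $c$, $a+c$, $-(b+d)$ and $-b$. This permutation is $\tau_{(d,c,b,a)}$.
\end{proof}

Define five linear maps, acting on $v=(a,b,c,d)$ by
\begin{align*}
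Av&=(a+b,\,b,\,c,\,d), & Bv&=(a,\,a+b+c,\,c,\,d),\\
Cv&=(a,\,b,\,b+c+d,\,d), & Dv&=(a,\,b,\,c,\,c+d),
\end{align*}
$$Ev=(b+c,\ a+b+c,\ a+b+c+d,\ c+d).$$
We call them {\em moves}. They send positive vectors to positive vectors.

\begin{lemma}\label{moves}
If $v$ is positive and $X$ is a product of moves, then $Z(Xv)=Z(v)$.
\end{lemma}

\begin{proof}
We have $Av\sim v\sim Cv$. Reversing the order of the coordinates turns $A$ into $D$ and $C$ into $B$, so Lemma \ref{dual} settles $B$ and $D$. Finally,
$$BDv=(a,\,a+b+c,\,c,\,c+d)\quad\text{and}\quad Ev\sim(-a,\,a+b+c,\,-c,\,c+d),$$
so that $Z(Ev)=Z(BDv)$ by \eqref{negation}.
\end{proof}

\begin{lemma}\label{composition}
If $v=(a,b,c,d)$ is positive, then $Z(v)$ is the number of cycles of $\sigma_\lambda$, where
$$\lambda=(c+d,\ a,\ b+c,\ d).$$
\end{lemma}

\begin{proof}
Let $b'=a+b+c$ and $p=b'+d$. The first interval $[0,c+d)$ is translated by $p$, so its complement $Y$ meets every cycle. For $u\in[p]$, the image of $c+d+u$ is
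$$
\begin{cases}
u+b'-a+d, & \text{if } u<a;\\
u-a+d, & \text{if } a\leq u<b';\\
u-b', & \text{if } b'\leq u.
\end{cases}
$$
In each case this is $\rho_p^{d}\rho_{b'}^{-a}(u)$. By \eqref{exit}, the orbit returns to $Y$ at $c+d+\rho_p^{-c}\rho_{b'}^{-a}(u)$. Thus $\sigma_\lambda$ has $Z(Bv)=Z(v)$ cycles.
\end{proof}

\section{Profiles}\label{profiles}

For $z\in\Z$ and $v=(a,b,c,d)$ with $b,d\geq 1$, let
$$H^zv=\bigl(a+2z(b+d),\ b,\ c+2zb,\ d\bigr).$$
The {\em profile} of $v$ is the function
$$f_v(z)=Z(H^zv).$$
Equivalent vectors have the same profile. The moves $B$, $D$ and $E$ preserve $f_v(0)$, but in general they change the other values. We find products of moves for which this change can be computed. Our starting point is a vector whose profile reads the parity of $z$.

\begin{lemma}\label{base}
The profile of $(1,3,7,9)$ takes the value $1$ at odd integers and the value $3$ at even integers.
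\end{lemma}

\begin{proof}
The vector $H^z(1,3,7,9)=(1+24z,3,7+6z,9)$ is equivalent to $(1,3,1,9)$ if $z$ is odd, and to $(1,3,7,9)$ if $z$ is even. We have $(1,3,1,9)=D^8B(1,1,1,1)$, and $Z(1,1,1,1)=1$. We also have $(1,3,7,9)=DC(1,3,2,2)$, and by Lemma \ref{dual},
$$Z(1,3,2,2)=Z(2,2,3,1)=Z(0,2,0,1)=3. \qedhere$$
\end{proof}

For $t\geq2$, let
$$
M_t=D^tBA^{t-2}E=
\left(\begin{array}{cccc}
t-2&t-1&t-1&0\\
t&t+1&t+1&1\\
1&1&1&1\\
t&t&t+1&t+1
\end{array}\right).
$$

\begin{proposition}\label{mult}
Let $v=(a,b,c,d)$ be positive, let $z\in\Z$, and suppose that $\min(a,c)>(t+1)^2|z|(b+d)$. Then
$$f_{M_tv}(z)=f_v\Bigl(-\frac{t(t+1)}{2}\,z\Bigr).$$
\end{proposition}

\begin{proof}
Write $M_tv=(a',b',c',d')$, and let $\varphi=b'-d'=b-td$. Then $b'+d'\equiv-\varphi\pmod{b'}$ and $2b'\equiv\varphi\pmod{b'+d'}$. Hence
$$H^zM_tv\sim M_tv+z\varphi\,(-2,0,1,0).$$
Since $M_t(t+1,0,-t,0)=(-2,0,1,0)$, the right-hand side is $M_tu$, where
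$$u=v+z\varphi\,(t+1,0,-t,0).$$
As $|\varphi|\leq t(b+d)$, the hypothesis implies that $u$ is positive. So $f_{M_tv}(z)=Z(u)$ by Lemma \ref{moves}.

Now $\varphi\equiv-t(b+d)\pmod b$ and $\varphi\equiv(t+1)b\pmod{b+d}$. Therefore $u\sim H^{-t(t+1)z/2}v$.
\end{proof}

The nonlinear operation comes from two different products of moves, one for each parity of $z$. Let
$$N=D^4BC^2\cdot ADE,\qquad N'=DC^2DB^3\cdot ADE.$$
We have
$$ADEv=(a+2b+2c,\ a+b+c,\ a+b+c+d,\ a+b+2c+2d),$$
and it follows that
$$
N=\left(\begin{array}{cccc}
1&2&2&0\\
7&8&10&5\\
5&5&7&5\\
21&21&30&22
\end{array}\right),\qquad
N'=\left(\begin{array}{cccc}
1&2&2&0\\
7&10&10&3\\
19&25&27&13\\
21&27&30&16
\end{array}\right).
$$

\begin{proposition}\label{floor}
Let $v=(a,b,c,d)$ be positive, let $z\in\Z$, and suppose that $\min(a,c)>104|z|(b+d)$. Then
$$f_{Nv}(z)=f_v\bigl(-\lfloor 35z/2\rfloor\bigr).$$
\end{proposition}

\begin{proof}
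Write $z=2y+\beta$ with $\beta\in\{0,1\}$. Write $Nv=(a',b',c',d')$, and let $\varphi=d'-3b'=7d-3b$. Then $b'+d'\equiv\varphi\pmod{b'}$ and $4b'\equiv-\varphi\pmod{b'+d'}$. Hence
\begin{equation}\label{top}
H^zNv\sim Nv+y\varphi\,(4,0,-1,0)+\beta\,(2\varphi,0,2b',0).
\end{equation}
We use two identities. The first is
\begin{equation}\label{id1}
N(-10,0,7,0)=N'(-10,0,7,0)=(4,0,-1,0).
\end{equation}
The second is
\begin{equation}\label{id2}
Nv+(2\varphi,0,2b',0)=N'\bigl(v+(14b-34d,\,0,\,24d-10b,\,0)\bigr);
\end{equation}
indeed, both sides of \eqref{id2} are equal to
$$
\left(\begin{array}{c}
a-4b+2c+14d\\
7a+8b+10c+5d\\
19a+21b+27c+15d\\
21a+21b+30c+22d
\end{array}\right).
$$
Let
\begin{equation}\label{u}
u=v+y\varphi\,(-10,0,7,0)+\beta\,(14b-34d,\,0,\,24d-10b,\,0).
\end{equation}
By \eqref{id1} and \eqref{id2}, the right-hand side of \eqref{top} is $Nu$ if $\beta=0$, and $N'u$ if $\beta=1$. Since $|\varphi|\leq7(b+d)$, $|y|\leq|z|$ and $\beta\leq|z|$, the entries of $u-v$ are at most $104|z|(b+d)$ in absolute value. Thus $u$ is positive, and Lemma \ref{moves} gives $f_{Nv}(z)=Z(u)$ in both cases.

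It remains to identify $u$. Modulo $b$, we have
$$\varphi\equiv7(b+d),\qquad 14b-34d\equiv-34(b+d).$$
Modulo $b+d$, we have
$$\varphi\equiv-10b,\qquad 24d-10b\equiv-34b.$$
Therefore $u\sim H^{-(35y+17\beta)}v$, and $35y+17\beta=\lfloor35z/2\rfloor$.
\end{proof}

The following geometric picture is not needed in the proofs, but it led to these matrices. The entries of $v$ are weights on a chain of four curves on a surface of genus two, and $A,B,C,D$ are the Dehn twists along these curves, as in Penner's construction \cite{Pe}. The two propositions were found by studying, on the hyperplanes $d=b$ and $d=3b$, sequences of periodic foliations like the cascades of McMullen \cite{Mc}.

\section{Composition of the two operations}\label{iterate}

Let $m\geq1$, and let $t_0,\ldots,t_{m-1}$ be integers with $2\leq t_k<2^{m+3}$. Starting from an integer $z_0$, define
\begin{equation}\label{recursion}
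z_k'=-\frac{t_k(t_k+1)}2\,z_k,\qquad z_{k+1}=-\lfloor 35z_k'/2\rfloor\qquad(0\leq k<m).
\end{equation}
Let $K=2^{(m+1)(2m+10)}$ and $S=A^{6K}C^K$. Define vectors $V_m,\ldots,V_0$ by
\begin{equation}\label{V}
V_m=(1,3,7,9),\qquad V_k=M_{t_k}\,S\,N\,S\,V_{k+1}.
\end{equation}
These vectors do not depend on $z_0$.

\begin{proposition}\label{machine}
If $|z_0|<2^{m+1}$, then $f_{V_0}(z_0)$ is equal to $1$ if $z_m$ is odd, and to $3$ if $z_m$ is even.
\end{proposition}

\begin{proof}
Say that a vector $(a,b,c,d)$ is {\em good} if it is positive and $d\leq5b$. If $v$ is good, then $Sv\sim v$, and the entries of $Sv$ satisfy
\begin{equation}\label{large}
\min(a,c)>K(b+d).
\end{equation}
The vector $V_m$ is good. The image under $N$ of any positive vector is good, as one sees by comparing the second and fourth rows of $N$. If a positive vector satisfies \eqref{large}, then its image $(a',b',c',d')$ under $M_t$ is good, since $d'-b'<td<ta\leq b'$. By induction, all the vectors $V_k$ and $NSV_{k+1}$ are good.

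Next, we have $(t_k+1)^2\leq2^{2m+6}$, so that $|z_k'|\leq2^{2m+5}|z_k|$ and
$$|z_{k+1}|\leq18|z_k'|\leq2^{2m+10}|z_k|.$$
For $k<m$, the numbers $(t_k+1)^2|z_k|$ and $104|z_k'|$ are therefore at most
$$2^{2m+12}\cdot2^{m+1+(m-1)(2m+10)}\leq K.$$
By \eqref{large}, we may apply Proposition \ref{mult} to $SNSV_{k+1}$ and Proposition \ref{floor} to $SV_{k+1}$. This gives
$$f_{V_k}(z_k)=f_{NSV_{k+1}}(z_k')=f_{V_{k+1}}(z_{k+1}).$$
Hence $f_{V_0}(z_0)=f_{V_m}(z_m)$, and we conclude by Lemma \ref{base}.
\end{proof}

\part{Circuits}

\section{Circuits and binary expansions}\label{circuits}

Any Boolean circuit can be rewritten in logarithmic space using only NAND gates. So let $\Gamma$ have inputs $x_0,\ldots,x_{r-1}$ and gates $g_0,\ldots,g_{s-1}$, with $r,s\geq1$. Each gate is the NAND of two arguments, possibly equal, chosen among the inputs and the earlier gates. The output is $g_{s-1}$.

We give to $x_i$ the {\em position} $i$, and to $g_h$ the position $r+2h+1$. The output has position
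$$m=r+2s-1.$$
For $0\leq k\leq m$, let $e_{kh}\in\{0,1,2\}$ be the number of arguments of $g_h$ having position $k$. Define
$$\Delta_k=1+\sum_{h}e_{kh}\,2^{r+2h-k},\qquad U=\sum_{h}3\cdot2^{r+2h}=2^{m+1}-2^r,$$
where $h$ runs over $[s]$. If $e_{kh}\neq0$, then $k<r+2h$; hence each $\Delta_k$ is an odd integer.

The next lemma is a variant of the argument of \cite{KR} for superincreasing knapsacks, in which the digits are read from the least significant one.

\begin{lemma}\label{knapsack}
Let $y\in[2^r]$. Define $u_0=U+y$ and
$$u_{k+1}=\frac{u_k-\beta_k\Delta_k}{2},\qquad\text{where }\beta_k=u_k\bmod2.$$
Then $u_m$ is odd if and only if $\Gamma$ accepts $y$.
\end{lemma}

\begin{proof}
Evaluate $\Gamma$ on the digits of $y$, and let $\theta_h\in\{0,1,2\}$ be the sum of the values of the two arguments of $g_h$. Define $\gamma_0,\ldots,\gamma_m\in\{0,1\}$ by
$$y=\sum_{i<r}\gamma_i2^i,\qquad 3-\theta_h=\gamma_{r+2h}+2\gamma_{r+2h+1}.$$
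Then $\gamma_{r+2h+1}=1$ if and only if $\theta_h\leq1$. Thus the value of the input or gate in position $k$ is $\gamma_k$, and $\sum_ke_{kh}\gamma_k=\theta_h$. Consequently
$$\sum_{k}\gamma_k2^k\Delta_k=y+\sum_h(3-\theta_h)2^{r+2h}+\sum_h\theta_h2^{r+2h}=U+y.$$
Since the $\Delta_k$ are odd, it follows by induction on $k$ that
$$u_k=\sum_{j\geq k}\gamma_j2^{j-k}\Delta_j\quad\text{and}\quad\beta_k=\gamma_k.$$
Finally, $\gamma_m$ is the value of the output.
\end{proof}

We now choose the integers $t_k$ so that the recursion \eqref{recursion} imitates that of the lemma. Put $\Delta_{-1}=-1$. For $0\leq k<m$, let
$$\kappa_k=\Delta_{k-1}\sum_{i=0}^m(1-35\Delta_k)^i,$$
so that $35\Delta_k\kappa_k\equiv\Delta_{k-1}\pmod{2^{m+1}}$. Consider the polynomial
$$\psi(X)=\sum_{i=1}^{m+1}\frac{(-1)^{i-1}}{i}\binom{2i-2}{i-1}X^i=X-X^2+2X^3-\cdots.$$
Its coefficients are signed Catalan numbers, and the Catalan recurrence gives $\psi(X)^2+\psi(X)\equiv X$ modulo $X^{m+2}$ in $\Z[X]$. Define $t_k$ by
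\begin{equation}\label{tk}
t_k\equiv\psi(2\kappa_k)\pmod{2^{m+2}},\qquad 2^{m+2}\leq t_k<2^{m+3}.
\end{equation}
Then $t_k(t_k+1)\equiv2\kappa_k\pmod{2^{m+2}}$, whence
\begin{equation}\label{triangular}
35\Delta_k\,\frac{t_k(t_k+1)}2\equiv\Delta_{k-1}\pmod{2^{m+1}}.
\end{equation}
Note that $t_k$ depends only on $m$, $\Delta_{k-1}$ and $\Delta_k$. In particular, it is obtained without evaluating the circuit.

\begin{lemma}\label{simulation}
Let $y\in[2^r]$, and apply \eqref{recursion} to $z_0=U+y$, with the integers $t_k$ of \eqref{tk}. Then $z_m$ is odd if and only if $\Gamma$ accepts $y$.
\end{lemma}

\begin{proof}
With the notation of Lemma \ref{knapsack}, we show by induction that
\begin{equation}\label{invariant}
\Delta_{k-1}z_k\equiv-u_k\pmod{2^{m+1-k}}
\end{equation}
for $0\leq k\leq m$. This is clear for $k=0$. Assume it for some $k<m$. By \eqref{triangular},
$$35\Delta_kz_k'\equiv-\Delta_{k-1}z_k\equiv u_k\pmod{2^{m+1-k}}.$$
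In particular $z_k'\equiv\beta_k\pmod 2$, so that $2z_{k+1}=-(35z_k'-\beta_k)$. Hence
$$2\Delta_kz_{k+1}\equiv-(u_k-\beta_k\Delta_k)=-2u_{k+1}\pmod{2^{m+1-k}}.$$
Dividing by $2$, we obtain \eqref{invariant} for $k+1$. For $k=m$, it says that $z_m$ and $u_m$ have the same parity.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{line}}\label{proofs}

We use two published algorithmic results.
\begin{itemize}
\item[(a)] Sums and products of a list of integers, Euclidean division, and the recovery of the binary expansion of a natural number from its residues modulo sufficiently many small primes, can all be computed in logarithmic space \cite{CDL,HAB}.
\item[(b)] Given $\ell$ isometries between subintervals of $[n]$, the number of orbits that they define can be computed in time polynomial in $\ell$ and $\log n$ \cite{AHT}.
\end{itemize}
Recall also that the composition of two functions computable in logarithmic space is computable in logarithmic space.

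\begin{proof}[Proof of Theorem \ref{line}]
Define $m$, $U$ and the $t_k$ as in Section \ref{circuits}, and let $V_0=(a,b,c,d)$ be the positive vector given by \eqref{V}. Put
$$\mu=2\,(b,\ b+d,\ b,\ 0),\qquad\lambda=(c+d,\ a,\ b+c,\ d)+U\mu.$$
Let $y\in[2^r]$ and $z_0=U+y$, so that $0<z_0<2^{m+1}$. The vector $H^{z_0}V_0$ is positive, and the composition attached to it by Lemma \ref{composition} is $\lambda+y\mu$. Thus $\sigma_{\lambda+y\mu}$ has $f_{V_0}(z_0)$ cycles. By Proposition \ref{machine} and Lemma \ref{simulation}, this number is $1$ if $\Gamma$ accepts $y$, and $3$ otherwise.

It remains to bound the space used. The integers $\Delta_k$, $\kappa_k$ and $t_k$ are given by explicit formulas, which may be evaluated in logarithmic space by (a). The vector $V_0$ is the image of $(1,3,7,9)$ under a product of $4m$ matrices of order $4$. Each of them is $N$, or some $M_{t_k}$, or the matrix of
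$$S:(a,b,c,d)\mapsto\bigl(a+6Kb,\ b,\ c+K(b+d),\ d\bigr).$$
Their entries are natural numbers with $O(m^2)$ digits, so the entries of $V_0$ have $O(m^3)$ digits. Modulo a prime with $O(\log m)$ digits, we compute $V_0$ by applying the matrices one after the other, storing a bounded number of residues. By (a), we recover $V_0$ from its residues modulo the first $O(m^3)$ primes, and then $\lambda$ and $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The problem belongs to $\PP$ by (b). Deciding whether a given circuit accepts a given input $y$ is $\PP$-complete \cite{Lad,GHR}. By Theorem \ref{line}, this problem reduces to the circularity of the positive composition $\lambda+y\mu$, which settles the case $\ell=4$.

To pass from $\ell$ to $\ell+1$, let $\lambda$ be a composition of $n$, and append to it a last part equal to $n$. For $x\in[n]$, the new exchange sends $x$ to $\sigma_\lambda(x)+n$, and $x+n$ to $x$. Its first return map to $[n]$ is $\sigma_\lambda$, so the number of cycles is unchanged.
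\end{proof}

\section{Example}

We first illustrate Proposition \ref{floor}. Take $v=(805,3,7,9)$, which is equivalent to $(1,3,7,9)$. Then $\varphi=54$ and $Nv=(825,5774,4134,17376)$. The composition attached to $H^zNv$ by Lemma \ref{composition} is
$$(21510,\ 825,\ 9908,\ 17376)+z\,(11548,\ 46300,\ 11548,\ 0).$$
For $z=0,1,2,3$, the vector $u$ of \eqref{u} is positive, which is all that the proof requires. We obtain the following table.
$$
\begin{array}{c|c|c|c|c}
z&\text{matrix used}&u&\lfloor35z/2\rfloor&\text{cycles}\\ \hline
0&N&(805,3,7,9)&0&3\\
1&N'&(541,3,193,9)&17&1\\
2&N&(265,3,385,9)&35&1\\
3&N'&(1,3,571,9)&52&3
\end{array}
$$
Thus this progression computes the exclusive or of the two binary digits of $z$.

For Lemma \ref{knapsack}, let $\Gamma$ consist of one NAND gate with arguments $x_0$ and $x_1$. Then $m=3$, $U=12$, and $(\Delta_0,\Delta_1,\Delta_2)=(5,3,1)$. For $y=0,1,2,3$, the sequence $(u_0,u_1,u_2,u_3)$ is respectively
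$$(12,6,3,1),\qquad(13,4,2,1),\qquad(14,7,2,1),\qquad(15,5,1,0).$$
Its last term is odd, except when both inputs are equal to $1$.

\section{Consequences}\label{consequences}

The {\em Parikh vector} of a word lists the numbers of occurrences of its letters. A primitive word is {\em perfectly clustering} if the last letters of its conjugates, taken in increasing lexicographic order, form a weakly decreasing sequence. A Lie algebra is {\em Frobenius} if its index is $0$.

\begin{corollary}\label{list}
The following problems are $\PP$-complete.
\begin{enumerate}
\item Given $\lambda\in\N^4$, is it the Parikh vector of a perfectly clustering word on four letters?
\item Given $p<q$ and integers $i,j$, is $\rho_q^i\rho_p^j$ a cycle of length $q$?
\item Given positive $\lambda\in\N^4$, of sum $n$, is the algebra of block upper triangular matrices in $\mathfrak{sl}_n(\mathbb C)$, with diagonal blocks of sizes $\lambda_1,\ldots,\lambda_4$, a Frobenius Lie algebra?
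\item Given positive $\lambda\in\N^4$, is the bi-rainbow meander of \cite{KL}, with upper rainbows of $\lambda_1,\ldots,\lambda_4$ arcs, connected?
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite{FZ}, the vectors in (1) are the circular compositions. The permutation in (2) is an exchange of a bounded number of intervals, so (b) applies; hardness follows by using the vector $H^{U+y}V_0$ of Section \ref{proofs}.

The exchange $\sigma_\lambda$ is the product of two involutions: one reverses each interval, and the other reverses $[n]$. The index in (3) is the number of cycles of this product, minus $1$ \cite{DK}. The number of curves in (4) is the number of cycles of the same product \cite{KL}.
\end{proof}

\begin{corollary}\label{NP}
Given $\lambda,\mu\in\N^4$ and an integer $Y$, it is $\NP$-complete to decide whether $\lambda+y\mu$ is circular for some $y\in[Y]$, and $\#\PP$-complete to count these values of $y$.
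\end{corollary}

\begin{proof}
Membership in $\NP$ and $\#\PP$ follows from (b). With $Y=2^r$, Theorem \ref{line} reduces circuit satisfiability to our problem, and it preserves the number of solutions.
\end{proof}

Whether the gcd of two integers can be computed in $\NC$, and whether it is $\PP$-hard, are both classical open questions \cite{GHR}. For this reason, Theorem \ref{main} does not by itself rule out every criterion built from gcd's. It does show what such a criterion would imply.

\begin{corollary}\label{gcd}
Suppose that, for some $\ell\geq4$, circularity can be decided by a bounded number of additions, subtractions, multiplications, Euclidean divisions, comparisons and gcd's. Then every problem in $\PP$ can be solved in $\NC$ with the help of a bounded number of gcd computations.
\end{corollary}

\begin{proof}
The reduction of Theorem \ref{main}, and all the listed operations other than the gcd, are computable in logarithmic space, hence in $\NC$.
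\end{proof}

\section{Other permutations}\label{other}

Let $\pi$ be a permutation of $\{1,\ldots,\ell\}$, with $\ell\geq2$. For a composition $\lambda$ with $\ell$ parts, let $\sigma_{\lambda,\pi}$ be the exchange that moves the $i$-th interval to the $\pi(i)$-th place. The {\em inversion graph} of $\pi$ has an edge between $i<j$ whenever $\pi(i)>\pi(j)$. One says that $\pi$ is {\em irreducible} if it preserves no proper initial segment $\{1,\ldots,k\}$; equivalently, if this graph is connected.

We say that $\pi$ is {\em elementary} if $\{1,\ldots,\ell\}$ can be cut into at most three intervals such that $\pi$ is increasing on each of them and reverses their order. In this case $\sigma_{\lambda,\pi}$ is a symmetric exchange of at most three intervals, whose lengths are sums of parts of $\lambda$.

\begin{theorem}\label{all}
Fix an irreducible permutation $\pi$. If $\pi$ is elementary, then $\sigma_{\lambda,\pi}$ is circular if and only if two fixed linear forms in $\lambda$ take coprime values. Otherwise, deciding whether $\sigma_{\lambda,\pi}$ is circular, for $\lambda\in\N^\ell$, is $\PP$-complete.
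\end{theorem}

\begin{proof}
The first assertion is the criterion of \cite{PR}. For the second, membership in $\PP$ follows from (b), and we prove hardness.

We claim that if $\pi$ is not elementary, then it contains one of the seven patterns
\begin{equation}\label{seven}
4321,\quad2413,\quad3142,\quad2431,\quad3241,\quad4132,\quad4213.
\end{equation}
These are the permutations of four letters whose inversion graph is complete, or a path, or a triangle with a pendant edge. Suppose that the inversion graph of $\pi$ has none of these three as an induced subgraph.

Assume that some vertex is adjacent to neither end of an edge $\{i,j\}$. By connectedness, there is a vertex $k$ at distance exactly $2$ from $\{i,j\}$. Let $k'$ be a neighbor of $k$ at distance $1$. Then $i,j,k',k$ induce a path or a triangle with a pendant edge, a contradiction. Hence non-adjacency is an equivalence relation. It has at most three classes, since no four vertices are pairwise adjacent.

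If $i<j<k$, with $i,k$ in one class and $j$ in another, then $\pi(i)>\pi(j)>\pi(k)$, although $i$ and $k$ are not adjacent. So the classes are intervals, and $\pi$ is elementary. This proves the claim.

By setting $\ell-4$ of the lengths equal to $0$, we may now assume that $\pi$ is in the list \eqref{seven}. This list is the Rauzy class of $4321$ (see \cite{Ra,Vi}), so the Rauzy diagram contains a path from $\pi$ to $4321$. To this path is attached a matrix $R$ with entries in $\N$, such that for each positive $\lambda$, Rauzy induction starting from $(R\lambda,\pi)$ follows the path and arrives at $(\lambda,4321)$. Each step of the induction takes the first return map to an interval that meets every cycle. Hence $\sigma_{R\lambda,\pi}$ and $\sigma_\lambda$ have the same number of cycles, and we conclude by Theorem \ref{main}.
\end{proof}

\end{document}
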